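\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\ub}{\underline{u}}
\newcommand{\Hb}{\underline{H}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\chib}{\underline{\chi}}
\newcommand{\chih}{\hat{\chi}}
\newcommand{\chibh}{\hat{\underline{\chi}}}
\newcommand{\etab}{\underline{\eta}}
\newcommand{\omb}{\underline{\omega}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sn}{\slashed{\nabla}}
\newcommand{\at}{a^{1/2}}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\bg}{\mathbf g}
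\newcommand{\ls}{\lesssim}

\title[A Sharp Criterion for Dynamical Horizons]{A Sharp Criterion for Anisotropic Dynamical Horizons in Gravitational Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the apparent horizon in the scale-critical solutions of the Einstein vacuum equations constructed by An and Luk, with no assumption on the angular distribution of the incoming radiation. Each incoming null cone carries at most one marginally outer trapped surface (MOTS) in the region of existence. One Liouville equation on the sphere decides whether this MOTS exists and locates it, with universal constants. If the data have size $a^{1/2}$, a total incoming flux of at least $Ca^{9/16}$ produces a smooth spacelike horizon issuing from the center, and the exponent $9/16$ is optimal in this region. No closed trapped surface lies outside the horizon. These results remove the pointwise lower bound and the slow variation hypothesis from a theorem of An and Han. We also find the exact order of the depth of their multi-valley horizons. The proofs rest on a divergence structure of the MOTS equation, which makes the adjoint of its linearization independent of the derivatives of the surface.
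\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the horizons that form in solutions of the $3+1$ dimensional Einstein vacuum equations (EVEs)
\begin{equation}\label{EVE}
\mathrm{Ric}(\bg)=0 .
\end{equation}
A hypersurface foliated by marginally outer trapped surfaces (MOTSs) is called an apparent horizon, and a dynamical horizon if it is spacelike. Ashtekar and Galloway \cite{AG} recorded the expectation that the horizons formed in collapse are spacelike. An and Han \cite{AH} confirmed this for a class of anisotropic characteristic data. We treat the whole scale-critical class of An and Luk \cite{AL}.

\subsection{Motivations}
The laws of black hole mechanics of Ashtekar and Krishnan \cite{AK} presuppose a dynamical horizon, so one wants to know which data produce one. The known conditions are only sufficient. They ask for radiation of nearly maximal strength throughout a fixed set of directions. They do not say whether the total energy alone can force a horizon, or whether further trapped surfaces lie outside the horizon constructed. We answer these questions in the region where the solution is known to exist.

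\subsection{The Trapped Surface Formation}
Christodoulou \cite{Chr} proved that trapped surfaces form from short pulses that are strong in every direction. Klainerman, Luk and Rodnianski \cite{KLR} showed that a small disc of directions is enough; see also \cite{Le}. An and Luk \cite{AL} reached the scale-critical regime. For more recent approaches to trapped surfaces we refer to \cite{CK,CK2,Li}.

We use a double null foliation by outgoing cones $H_u$ and incoming cones $\Hb_{\ub}$, which meet in spheres $S_{u,\ub}$, and we write $r=1-u$. Let $\chih_0$ be the shear of $H_0$. The energy received along the generator $\theta\in\Sp$ of $H_0$ and the total energy are
\[
F(\theta,\ub)=\int_0^{\ub}|\chih_0|^2(\theta,\ub')\,d\ub',\qquad E(\ub)=\int_{\Sp}F(\theta,\ub)\,d\theta ,
\]
where $d\theta$ is the round area element. Thus $E'(\ub)$ is the total flux. We assume the following.
\begin{itemize}
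\item[$(A_1)$] The data on $\Hb_0$ are those of a backward light cone in Minkowski space, and $S_{0,0}$ is the unit sphere.
\item[$(A_2)$] The data on $H_0$ are smooth for $0\le\ub\le\delta$, with $F\le1$ and
\[
\sum_{i\le7}\|\sn^i\chih_0\|_{L^\infty_{\ub}L^2(S_{0,\ub})}\le\at .
\]
\end{itemize}
Here $\sn$ is the connection of the spheres. The bound $F\le1$ only serves to keep the MOTS away from $H_0$.

\begin{theorem}[An--Luk \cite{AL}]\label{thmAL}
Assume $(A_1)$ and $(A_2)$. If $b$ exceeds a universal constant, $b\le a$ and $b\delta\at<1$, then the solution of \eqref{EVE} is regular in
\[
\cD=\{0<\ub\le\delta,\ b\ub\at\le r\le1\}.
\]
\end{theorem}

The theorem in \cite{AL} is stated for the rectangle $\{0\le \ub\le\delta,\ b\delta\at\le r\le1\}$. As in \cite{An17}, one obtains $\cD$ by applying it with every $v\le\delta$ in place of $\delta$.

\subsection{Apparent Horizons Arising from Data with a Pointwise Lower Bound}
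An \cite{An17} constructed the first apparent horizon in these spacetimes, for nearly isotropic $F$. An and Han extended his result as follows.

\begin{theorem}[An--Han \cite{AH}]\label{thmAH}
Let $a\le\delta^{-1}$, and let finitely many derivatives $(\ub\sn_4)^j\sn^i\chih_0$ be bounded by $B\at$. Suppose that $F=f\ub a$, where $0\le f\le1$ and $f\ge m$ on a fixed disc $B_p(\epsilon)$ for all $\ub$. If $a$ is large in terms of $B$, $m$ and $\epsilon$, then each $\Hb_{\ub}$ carries a MOTS, which is unique between two explicit barriers. If the bound holds for all $i,j$, and $|\ub\partial_{\ub}f|\le a^{-1/3}$, then these MOTSs form a dynamical horizon.
\end{theorem}

Their proof needs $a$ to be exponentially large in a power of $1/(m\epsilon)$. An and He \cite{AHe} later showed, by a null comparison principle, that this horizon is piecewise spacelike or null under weaker conditions on the data. An \cite{An24} used anisotropic horizons to censor naked singularities. Roesch and Scheuer \cite{RS} detect MOTSs in null hypersurfaces by a curvature flow, once barriers are given.

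\subsection{Apparent Horizons Arising from Arbitrary Angular Profiles}
A \emph{section} of $\Hb_{\ub}$ is a smooth graph $r=R(\theta)$ over the generators. It is \emph{weakly outer trapped} if its outgoing null expansion $\tr\chi'$ is nonpositive, and a MOTS if $\tr\chi'=0$. Its \emph{exterior} is the set $r>R(\theta)$.

If $F(\cdot,\ub)\not\equiv0$, the equation
\begin{equation}\label{modelR}
1-\Delta\log R_*=\frac{F(\cdot,\ub)}{2R_*}\qquad\text{on the round }\Sp
\end{equation}
has a unique positive solution (Lemma \ref{model}). If $F(\cdot,\ub)\equiv0$ we put $R_*=0$. We define
\[
\beta(\ub)=\frac{\min R_*}{\ub\at},\qquad
\Xi(\ub)=2\big\|R_*\hat\nabla^2(R_*^{-1})\big\|_{L^2(\Sp)},
\]
where $\hat\nabla^2$ is the traceless round Hessian and $\Xi$ is used only when $R_*>0$. Both numbers are determined by the data.

\begin{theorem}\label{main}
There are universal constants $b_1$ and $C$ with the following property. Assume $(A_1)$, $(A_2)$, $b_1\le b\le a$ and $b\delta\at<1$. Let $\ub\in(0,\delta]$.

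{\it 1.} If $\beta(\ub)\ge b+C$, then $\Hb_{\ub}\cap\cD$ contains a MOTS. If $\beta(\ub)\le b-C$, then it contains no weakly outer trapped section.

{\it 2.} If $\Hb_{\ub}\cap\cD$ contains a weakly outer trapped section, then it contains exactly one MOTS $M_{\ub}=\{r=R\}$. This MOTS is strictly stable, it encloses all such sections, and
\begin{equation}\label{location}
|\log (R/R_*)|\le C/\beta(\ub).
\end{equation}

{\it 3.} Over any interval on which they exist, the $M_{\ub}$ form a smooth hypersurface. Along each $M_{\ub}$ it is either everywhere null or everywhere spacelike. It is spacelike, with $\frac{d}{d\ub}\mathrm{Area}(M_{\ub})>0$, whenever
\begin{equation}\label{spacelike}
\big|E'(\ub)^{1/2}-\Xi(\ub)\big|>\frac{C}{\beta(\ub)}\Big(\frac{\ub a}{E(\ub)}\Big)^{1/7}.
\end{equation}

{\it 4.} Let $\cT$ be any closed spacelike surface in the interior of $\cD$ with both future null expansions nonpositive. If $\max_{\cT}\ub=v$ and $M_v$ exists, then $\cT$ does not meet the exterior of $M_v$ in $\Hb_v$. In particular, $\cT$ cannot be contained in the exterior of the horizon.
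\end{theorem}

Theorem \ref{main} assumes no lower bound on the data. It leads to a criterion that involves only the function $E$.

\begin{theorem}\label{energy}
In the setting of Theorem \ref{main}, there are universal constants $C,c>0$ such that the following holds.

{\it 1.} If $E(\ub)\ge Cb^{7/8}\ub\, a^{9/16}$, then $M_{\ub}$ exists. If also $E'(\ub)\ge Ca^{1/8}$, then the horizon is spacelike along $M_{\ub}$. In particular, if
\[
\int_{\Sp}|\chih_0|^2(\theta,\ub)\,d\theta\ge Cb^{7/8}a^{9/16}\qquad\text{for }0<\ub\le\delta,
\]
then a smooth dynamical horizon issues from the center $r=\ub=0$, and its area increases strictly from zero.

{\it 2.} For all $a,b$ with $b_1\le b\le\at$, there are $\delta>0$ and data with $E'\ge cb^{7/8}a^{9/16}$ on $[0,\delta]$ for which no $\Hb_{\ub}\cap\cD$ contains a weakly outer trapped section.
\end{theorem}

An and Han also constructed horizons with $n$ valleys. For radiation concentrated in $n$ discs of radius $\epsilon$, they bounded the ratio of the radius away from the discs to the radius at their centers by $C\epsilon^{1/(2n)}$. The true order is $\epsilon^{2/n}$.

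\begin{theorem}\label{valleys}
Let $p_1,\dots,p_n\in\Sp$ be distinct, let $d_i$ be the distance to $p_i$, and let $m\in(0,1]$. There is a constant $C_0=C_0(m,p_1,\dots,p_n)$ with the following property. In the setting of Theorem \ref{main}, let $\epsilon\le1/C_0$ and $F(\cdot,\ub)=\Lambda f$, where $\Lambda>0$ and
\begin{equation}\label{bumps}
0\le f\le1,\qquad f\ge m\ \text{on }\cup_iB_{p_i}(\epsilon/2),\qquad f=0\ \text{off }\cup_iB_{p_i}(\epsilon).
\end{equation}
If $\Lambda\epsilon^{2+2/n}\ge C_0b\ub\at$, then $M_{\ub}$ exists and
\[
C_0^{-1}R\le\Lambda\epsilon^{2+2/n}\prod_{i=1}^n(\epsilon+d_i)^{-2/n}\le C_0R .
\]
\end{theorem}

\begin{remark}
The data in the second part of Theorem \ref{thmAH} obey the bounds in $(A_2)$ once $a$ is replaced by $64B^2a$. They have $E\gtrsim m\epsilon^2\ub a$ and, for $a$ large, $E'\gtrsim m\epsilon^2a$. So Theorem \ref{energy} applies as soon as $a$ exceeds a polynomial in $B$ and $1/(m\epsilon)$. We use the seven angular derivatives of the published statement of \cite{AL}, whereas \cite{AH} quotes it with five.

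Our proofs use only smoothness for $\ub>0$, the bounds \eqref{AL} below, and the Minkowskian values on $\Hb_0$. They therefore also apply to the solutions of \cite{An17,AH} whose data obey these bounds but are not smooth at $\ub=0$.
\end{remark}

\begin{remark}
Anisotropy keeps the horizon spacelike after the radiation stops. Indeed, $\Xi$ is unchanged when $F$ is multiplied by a constant. It vanishes exactly when $R_*^{-1}$ is affine in $\theta\in\Sp\subset\mathbb R^3$, that is, when $F$ is a boosted isotropic profile $c(1-k\cdot\theta)^{-3}$. Fix any other profile $f\not\equiv0$, and suppose that $F(\cdot,\delta/2)=\delta af$ and $\chih_0=0$ for $\ub\ge\delta/2$. On $[\delta/2,\delta]$ the left side of \eqref{spacelike} is then a positive constant, and the right side is $O(a^{-1/2})$.
\end{remark}

\begin{remark}
The sharpness statements refer to $\cD$. We make no claim about the region $r<b\ub\at$, which Theorem \ref{thmAL} does not cover. We also do not claim that \eqref{spacelike} is necessary.
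\end{remark}

\subsection{An Overview of the Proof of Theorem \ref{main}}
The use of the variable $\phi=-\log R$, of barriers and of the method of continuity follows \cite{KLR,AH}. Equation \eqref{modelR} is the leading part of the equation studied there. The dichotomy between null and spacelike goes back to \cite{AMS,AHe}, and Part 4 uses a comparison argument of the kind found in \cite{AG}. Uniformity in the angular profile comes from three further ingredients.

\subsubsection{A Divergence Structure}
After multiplication by the square root of the area density, $\tr\chi'$ takes the form $\dv(A\nabla\phi)+B\cdot\nabla\phi+H$, where $A,B,H$ depend only on $(\theta,\phi)$. The adjoint of the linearized operator then involves no derivative of $\phi$. So one test function proves stability and uniqueness, and no quantitative gradient estimate for the MOTS is needed.

\subsubsection{Barriers Built from the Liouville Equation}
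Let $\phi_*=-\log R_*$ and $\xi=3+\phi_*-\min\phi_*$. The functions $\phi_*\mp\tau\xi$ are a strict subsolution and a strict supersolution, even where $F=0$. The same $\xi$ serves as the test function.

\subsubsection{Estimates That Improve with Concentration}
Let $\ell=(E/\ub a)^{1/7}$. The second derivatives of $\phi_*$ are $O(\ell^{-2})$, and this bound degenerates when the energy is small. We show that the deviation of the principal coefficients from their Minkowskian values then gains a factor $\ell^{5/2}$ over the bounds of \cite{AL}. The gain outweighs the loss.

\smallskip
Section \ref{secSet} sets up the equation, and Section \ref{secBar} constructs the barriers. Section \ref{secLin} treats the linearization. Section \ref{secEx} proves Theorem \ref{main}, and Section \ref{secAn} proves Theorems \ref{energy} and \ref{valleys}. The improved geometric estimates are proved in Appendix \ref{app}.

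\section{Settings}\label{secSet}

\subsection{The Double Null Foliation and the Coordinate System}
Let $e_3,e_4$ be the incoming and outgoing null normals of the spheres, with $\bg(e_3,e_4)=-2$. The fields $\Lb=\Omega e_3$ and $L=\Omega e_4$ satisfy $\Lb u=L\ub=1$, and $\Omega=1$ on $H_0\cup\Hb_0$. We transport $\theta$ from $S_{0,0}$ along $H_0$ by $L$, and then along each $\Hb_{\ub}$ by $\Lb$. Hence $\Lb=-\partial_r$.

Let $g$ be the metric of $S_{u,\ub}$. Write its area element as $\lambda^2d\theta$, and set $\gamma=r^{-2}g$. The symbols $\sn$, $\dv_g$ and $|\cdot|_g$ refer to $g$, as does the norm $|\chih_0|$ of the data. Unmarked derivatives and norms refer to the round metric $\gamma_0$.

\subsection{The Geometric Quantities}
The Ricci coefficients are
\begin{gather*}
\chi_{AB}=\bg(D_Ae_4,e_B),\qquad \chib_{AB}=\bg(D_Ae_3,e_B),\\
\eta_A=-\tfrac12\bg(D_3e_A,e_4),\qquad \etab_A=-\tfrac12\bg(D_4e_A,e_3),\\
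\omega=-\tfrac12e_4\log\Omega,\qquad\omb=-\tfrac12e_3\log\Omega,\qquad \zeta=\eta-\sn\log\Omega=\tfrac12(\eta-\etab).
\end{gather*}
A hat denotes the traceless part, and $K$ is the Gauss curvature of $g$. We have
\begin{equation}\label{dr}
\partial_rg=-2\Omega\chib,\qquad\partial_r\log\lambda=-\tfrac12\Omega\tr\chib,\qquad\partial_r\log\Omega=2\Omega\omb .
\end{equation}

From now on we fix $v\in(0,\delta]$ and abbreviate $F=F(\cdot,v)$, $E=E(v)$ and $\beta=\beta(v)$. Set
\[
\kappa(r)=\frac{v\at}{r},\qquad \ell=\max\Big\{\Big(\frac{E}{va}\Big)^{1/7},\,a^{-1/6}\Big\},\qquad\mu(r)=\kappa(r)\,\ell^{1/2}.
\]
We work in the region $r\ge b_0v\at$, where $\kappa\le1/b_0$. The universal constant $b_0$ will be enlarged finitely many times, and $b_1\ge4b_0$. Constants implied by $\ls$ and $O(\cdot)$ are universal and do not grow with $b_0$.

We quote the following part of \cite[Theorem 3.1]{AL}, with $v$ in place of $\delta$. Let $\psi\in\{\chih,\tr\chi,\omega\}$ and $\underline\psi\in\{\chibh,\tr\chib+2/r,\eta,\etab,\omb\}$. For $0\le\ub\le v$ and $b_0v\at\le r\le1$,
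\begin{equation}\label{AL}
\begin{split}
\sum_{i\le4}r^i\|\sn^i\psi\|_{L^2(S,g)}+\sum_{i\le2}r^{i+1}\|\sn^i\psi\|_{L^\infty(S,g)}&\ls\at,\\
\sum_{i\le4}r^i\|\sn^i\underline\psi\|_{L^2(S,g)}+\sum_{i\le2}r^{i+1}\|\sn^i\underline\psi\|_{L^\infty(S,g)}&\ls\kappa .
\end{split}
\end{equation}
Appendix \ref{app} derives the following refinement from \eqref{AL}.

\begin{proposition}\label{geo}
We have $\ell\ls1$, $F\ls va\ell^6$ and $|\nabla F|\ls va\ell^5$. On $\Hb_v$, for $b_0v\at\le r\le1$,
\begin{gather}
\|\gamma-\gamma_0\|_{C^j(\Sp)}+\|\log\Omega\|_{C^j(\Sp)}\ls\mu\ell^{2-j}\qquad(j=0,1,2),\label{g1}\\
\|\eta\|_{C^j(\Sp)}+\|\zeta\|_{C^j(\Sp)}\ls\mu\ell^{1-j}\qquad(j=0,1),\label{g2}\\
r\big(|\chibh|_g+|\Omega\tr\chib+2/r|+|\omb|\big)\ls\mu\ell^2,\label{g3}\\
\big|r|\chih|_g-|\chih_0|\big|\ls\mu\,(|\chih_0|+1+F/r),\label{g4}\\
|r\tr\chi-2+F/r|\ls\mu\,(1+F/r).\label{g5}
\end{gather}
\end{proposition}

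\subsection{The Main Elliptic Equation}
The section $r=R(\theta)$ of $\Hb_v$ has tangent vectors $\partial_A-(\partial_AR)\Lb$ and outgoing null normal
\[
e_4'=e_4-2\Omega\sn R+\Omega^2|\sn R|_g^2e_3 .
\]
Insert the identities
\begin{gather*}
D_A\partial_B=\sn_A\partial_B+\tfrac12\chi_{AB}e_3+\tfrac12\chib_{AB}e_4,\\
D_A\Lb=D_{\Lb}\partial_A=\Omega\chib_A{}^C\partial_C+\eta_A\Lb,\qquad D_{\Lb}\Lb=-4\Omega\omb\Lb
\end{gather*}
into the definition of its second fundamental form. This gives
\begin{equation}\label{chi}
\begin{split}
\chi'={}&\chi-2\Omega\sn^2R-4\Omega\,\eta\odot dR+\Omega^2|\sn R|_g^2\,\chib\\
&-4\Omega^2\chib(\sn R,\cdot)\odot dR-8\Omega^2\omb\,dR\otimes dR .
\end{split}
\end{equation}
Here $X\odot Y=\frac12(X\otimes Y+Y\otimes X)$, and $\sn$ is the connection of the sphere through the point considered. The trace of \eqref{chi} is the formula of \cite{KLR}.

We write $R=e^{-\phi}$ and use $\phi=-\log r$ also as a coordinate on $\Hb_v$. Then $\partial_\phi=r\Lb$. Define
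\[
Q[\phi]=\tfrac12\Omega\lambda\tr\chi' .
\]

\begin{lemma}\label{divform}
We have
\begin{equation}\label{Q}
Q[\phi]=\dv\big(A(\theta,\phi)\nabla\phi\big)+B(\theta,\phi)\cdot\nabla\phi+H(\theta,\phi),
\end{equation}
where
\[
A=r\Omega^2\lambda\,g^{-1},\qquad B=A(2\zeta+\sn\log\lambda),\qquad H=\tfrac12\Omega\lambda\tr\chi .
\]
With $W=\frac12Fe^{\phi}$, and with $C^j$ norms taken at fixed $\phi$,
\begin{equation}\label{coef}
\begin{gathered}
\|A-\gamma_0^{-1}\|_{C^j}\ls\mu\ell^{2-j},\qquad\|B\|_{C^j}\ls\mu\ell^{1-j}\qquad(j=0,1),\\
|\partial_\phi A|\ls\mu\ell^2,\qquad|H-1+W|+|\partial_\phi H+W|\ls\mu(1+W).
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{approx}
Q[\phi]=\Delta\phi+1-W+O\big(\mu\,(1+W+\ell^2|\nabla^2\phi|+\ell^2|\nabla\phi|^2)\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $A\nabla\phi=-\Omega^2\lambda\sn R$, and $\dv(\lambda^2Z)=\lambda^2\dv_gZ$ at fixed $r$. The dependence of the coefficients on $r=R(\theta)$ is given by \eqref{dr}. Therefore
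\begin{align*}
\dv(A\nabla\phi)=-\Omega^2\lambda\Big[&\dv_g\sn R+g(2\sn\log\Omega-\sn\log\lambda,\sn R)\\
&+\big(4\Omega\omb-\tfrac12\Omega\tr\chib\big)|\sn R|_g^2+2\Omega\chib(\sn R,\sn R)\Big].
\end{align*}
Adding $B\cdot\nabla\phi$ turns the second term in the bracket into $2\eta(\sn R)$. The result is $\frac12\Omega\lambda(\tr\chi'-\tr\chi)$ by \eqref{chi}. This proves \eqref{Q}.

Next, $A=\Omega^2(\lambda/r)\gamma^{-1}$ and $\lambda/r=(\det\gamma/\det\gamma_0)^{1/4}$. So the bounds on $A$, $B$, $\partial_\phi A$ and $H$ follow from \eqref{dr} and Proposition \ref{geo}. For $\partial_\phi H$ we use the null structure equation
\[
\Lb(\Omega\tr\chi)=\Omega^2\big(-\tr\chi\tr\chib-2K+2\dv_g\eta+2|\eta|_g^2\big).
\]
It gives
\[
\partial_\phi H=-\tfrac12r\Omega\tr\chib\,H+r\Omega^2\lambda\big(-K+\dv_g\eta+|\eta|^2_g\big).
\]
By \eqref{g1}--\eqref{g3}, the right side equals $(1+O(\mu))H-1+O(\mu)$. This completes \eqref{coef}. Expanding the divergence in \eqref{Q} gives \eqref{approx}.
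\end{proof}

We will often use the following consequence of ellipticity:
\begin{equation}\label{touch}
\text{if $\phi_1\le\phi_2$ and $\phi_1(\theta_0)=\phi_2(\theta_0)$, then $Q[\phi_1](\theta_0)\le Q[\phi_2](\theta_0)$.}
\end{equation}
Only the coefficients at the point of contact enter here.

\section{Subsolutions and Supersolutions}\label{secBar}

For $\phi_*=-\log R_*$, equation \eqref{modelR} reads
\begin{equation}\label{modelphi}
\Delta\phi_*+1=V,\qquad V:=\tfrac12Fe^{\phi_*}.
\end{equation}
Given $\nu\ge0$ with $\int\nu\,d\theta=4\pi$, we set
\[
U_\nu(x)=\frac1{4\pi}\int_{\Sp}\log\frac{|x-y|^2}{4}\,\nu(y)\,dy .
\]
Then $U_\nu\le0$ and $\Delta U_\nu+1=\nu$. The solvability in the next lemma is classical \cite{KW}.

\begin{lemma}\label{model}
Let $F\not\equiv0$. Then \eqref{modelphi} has a unique solution. It lies above every subsolution and below every supersolution, and
\begin{equation}\label{Rbounds}
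\frac{E^2}{32\pi^2e\max F}\le R_*\le\frac12\max F .
\end{equation}
If $E\ge va^{-1/6}$, then
\begin{equation}\label{starbounds}
va\ell^8\ls R_*\ls va\ell^6,\qquad V+|\nabla\phi_*|^2+|\nabla^2\phi_*|\ls\ell^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\Delta\phi_1+1-\frac12Fe^{\phi_1}\ge0\ge\Delta\phi_2+1-\frac12Fe^{\phi_2}$. Testing the difference with $z=(\phi_1-\phi_2)_+$ gives
\[
\int|\nabla z|^2+\tfrac12F(e^{\phi_1}-e^{\phi_2})z\le0 .
\]
So $z$ is constant and vanishes where $F>0$, and hence $z=0$. For $\nu=4\pi F/E$, the function $U_\nu+c$ is a subsolution for $c\ll0$ and a supersolution for $c\gg0$. Monotone iteration then gives a solution.

At a minimum of $\phi_*$ we have $V\ge1$. This is the upper bound in \eqref{Rbounds}. For the lower bound, note that $\int V=4\pi$, so $\phi_*=c+U_V\le c$ for some constant $c$. Jensen's inequality for the probability measure $Fd\theta/E$ gives
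\[
\log\frac{8\pi}{E}\ge c+\int U_V\frac FE\,d\theta\ge c+\inf_y\int\log\frac{|x-y|^2}4\,\frac{F(x)}E\,dx .
\]
The variable $t=|x-y|^2/4$ is uniformly distributed on $[0,1]$ under $dx/4\pi$. The last integral is therefore at least the mean of $\log t$ over $[0,t_0]$, where $t_0=E/(4\pi\max F)$. That mean is $\log t_0-1$. Hence $e^c\le32\pi^2e\max F/E^2$, which proves \eqref{Rbounds}.

If $E\ge va^{-1/6}$, then $E=va\ell^7$. The bound $F\ls va\ell^6$ gives the estimates of $R_*$ and $V$ in \eqref{starbounds}. Splitting the integral at $|x-y|=\ell$, we get
\[
|\nabla\phi_*(x)|\ls\int\frac{V(y)}{|x-y|}\,dy\ls\ell^{-1}.
\]
With $|\nabla F|\ls va\ell^5$, this gives $|\nabla V|\ls\ell^{-3}$. Schauder estimates on discs of radius comparable to $\ell$ now yield $|\nabla^2\phi_*|\ls\ell^{-2}$.
\end{proof}

The case $E<va^{-1/6}$ is immediate. There $F\ls v$, so $\beta\ls1$ and $F/r\ls\kappa$. By \eqref{coef}, $H>0$ throughout $r\ge b_0v\at$. Every section in this region then has $Q[\phi]>0$ at a minimum of $\phi$. Thus, for $b_0$ large,
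\begin{equation}\label{small}
\begin{gathered}
\text{if $E<va^{-1/6}$, then $\beta<b_0$, and no section in}\\
\text{$r\ge b_0v\at$ is weakly outer trapped.}
\end{gathered}
\end{equation}

In the rest of this section we assume $E\ge va^{-1/6}$, and we put
\[
\xi=3+\phi_*-\min\phi_* .
\]
Then $\Delta\xi=V-1$. By \eqref{starbounds}, $3\le\xi\ls1+|\log\ell|$, so $\ell^{1/2}\xi\ls1$. For $r_0\ge b_0v\at$ and a universal constant $C_1$ fixed below, define
\[
\tau=C_1\mu(r_0),\qquad\sigma(r_0)=\tau\max\xi,\qquad\phi^\pm_t=\phi_*\pm(\tau\xi+t)\quad(t\ge0).
\]
We have $\sigma(r_0)\ls\kappa(r_0)$. After fixing $C_1$, we enlarge $b_0$ so that $\sigma(r_0)\le\frac14$. In particular $\tau\le\frac1{12}$.

\begin{lemma}\label{barrier}
For every $t\ge0$, we have $Q[\phi_t^-]>0$ and $Q[\phi_t^+]<0$ at all points where the respective graph lies in $r_0\le r\le1$.
\end{lemma}

\begin{proof}
For $\phi^-_t$ we have $V\ge e^{3\tau}W$ and $(1-\tau)e^{3\tau}\ge1+\tau$. Hence
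\[
\Delta\phi_t^-+1-W=\tau+(1-\tau)V-W\ge\tau(1+W).
\]
For $\phi_t^+$ we have $V\le e^{-3\tau}W$ and $(1+\tau)e^{-3\tau}\le1-\tau$. Hence
\[
\Delta\phi_t^++1-W=-\tau+(1+\tau)V-W\le-\tau(1+W).
\]
By \eqref{starbounds}, the error term in \eqref{approx} is $O(\mu(r_0)(1+W))$. We take $C_1$ larger than the implied constant.
\end{proof}

\begin{corollary}\label{confine}
Let $\phi$ be a section lying in $r\ge b_0v\at$. If $Q[\phi]\le0$, then $\phi>\phi_*-\frac14$. If $Q[\phi]\ge0$, then $\phi<\phi_*+\frac14$.
\end{corollary}

\begin{proof}
Take $r_0=b_0v\at$, and let $Q[\phi]\le0$. If $t=\max(\phi_0^--\phi)$ were nonnegative, then $\phi_t^-$ would touch $\phi$ from below. This contradicts \eqref{touch} and Lemma \ref{barrier}. So $\phi>\phi_0^-\ge\phi_*-\frac14$. The second statement follows in the same way from $\phi_t^+$.
\end{proof}

\section{The Linearized Equation}\label{secLin}

For a function $h(\theta)$, define a function on the three-dimensional cone $\Hb_v$ by
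\[
\cL^*h(\theta,\phi)=\dv\big(A\nabla h-hB\big)+h\,\partial_\phi H ,
\]
where the divergence is taken at fixed $\phi$.

\begin{lemma}\label{duality}
For any two sections $\phi_1,\phi_2$ and any smooth $h$,
\begin{equation}\label{dual}
\int_{\Sp}h\,\big(Q[\phi_2]-Q[\phi_1]\big)\,d\theta=\int_{\Sp}\int_{\phi_1(\theta)}^{\phi_2(\theta)}\cL^*h(\theta,s)\,ds\,d\theta .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=A\nabla h-hB$ and $Z(\theta,\phi)=\int_0^\phi Y(\theta,s)\,ds$. By \eqref{Q},
\[
\int hQ[\phi]=\int\big(-Y\cdot\nabla\phi+hH\big).
\]
The vector field $\theta\mapsto Z(\theta,\phi(\theta))$ has divergence $(\dv Z)(\theta,\phi)+Y\cdot\nabla\phi$, and this integrates to zero. Hence
\[
\int hQ[\phi]=\int\big(\dv Z+hH\big)(\theta,\phi(\theta))\,d\theta .
\]
The derivative of $\dv Z+hH$ with respect to $\phi$ is $\cL^*h$.
\end{proof}

Now assume $\beta\ge2b_0$. By \eqref{small}, Section \ref{secBar} applies. We fix
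\[
r_0=\tfrac12\min R_*\ge b_0v\at,\qquad\mathcal U=\{(\theta,\phi):|\phi-\phi_*(\theta)|\le\tfrac12\}.
\]
Since $R_*\le\frac12\max F\le\frac12$, the shell $\mathcal U$ lies in $r_0<r<1$.

\begin{lemma}\label{invert}
We have $\cL^*\xi<0$ on $\mathcal U$. Let $\cL$ be the linearization of $Q$ at any section in $\mathcal U$. Then the principal eigenvalue of $-\cL$ is positive, and $\cL:C^{2,\alpha}\to C^{0,\alpha}$ is invertible for $0<\alpha<1$. If $\cL z\ge0$, then $z<0$ or $z\equiv0$.
\end{lemma}

\begin{proof}
On $\mathcal U$ we have $V\le2W$. By \eqref{coef}, \eqref{starbounds} and $\xi\ge3$,
\[
\cL^*\xi=V-1-W\xi+O\big(\mu\xi(1+W)\big)\le-(1+W)\big(1-O(\mu\xi)\big).
\]
The right side is negative because $\mu\xi\ls1/b_0$.

By the Krein--Rutman theorem (see \cite[Section 4]{AMS}), there are a real $\lambda_1$ and a function $z_1>0$ with $-\cL z_1=\lambda_1z_1$. Differentiating \eqref{dual} gives
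\[
\lambda_1\int\xi z_1=-\int\xi\,\cL z_1=-\int z_1\,\cL^*\xi>0 .
\]
So $\lambda_1>0$. If $\cL z\ge0$, the strong maximum principle applied to $z/z_1$ gives $z<0$ or $z\equiv0$. In particular $\cL$ is injective. It has index zero, so it is invertible.
\end{proof}

\section{The Existence and Properties of Solutions}\label{secEx}

\subsection{Existence and Uniqueness}

\begin{proposition}\label{exist}
Let $\beta\ge2b_0$. Then $\Hb_v$ contains exactly one MOTS $M_v=\{r=R\}$ in the region $r\ge b_0v\at$. It is strictly stable and satisfies
\[
|\log(R/R_*)|\le\sigma(r_0)\ls1/\beta .
\]
Its exterior is foliated by leaves with $\tr\chi'>0$. It encloses every weakly outer trapped section in the region.
\end{proposition}

\begin{proof}
The graphs of $\phi_0^\pm$ lie in the interior of $\mathcal U$. Let $q=Q[\phi_0^-]$, which is positive by Lemma \ref{barrier}. We solve
\[
Q[\varphi_s]=sq,\qquad\varphi_1=\phi_0^-,
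\]
as $s$ decreases from $1$ to $0$. By Lemma \ref{invert} and the implicit function theorem, any solution in the interior of $\mathcal U$ continues smoothly to nearby $s$. Moreover $\cL\,\partial_s\varphi_s=q>0$, so $\partial_s\varphi_s<0$. Thus $\varphi_s$ increases as $s$ decreases. It cannot touch $\phi_0^+$, by \eqref{touch} and $Q[\phi_0^+]<0\le sq$. So $\phi_0^-\le\varphi_s<\phi_0^+$.

The equation \eqref{Q} for $\varphi_s$ is therefore a linear, uniformly elliptic equation in divergence form, with bounded coefficients and bounded right side. The De Giorgi--Nash theorem bounds $\varphi_s$ in some $C^\alpha$. Schauder theory then bounds it in $C^{1,\alpha}$ and in every $C^k$, uniformly in $s$ \cite[Chapters 6 and 8]{GT}. These bounds serve only for compactness. Hence the family extends to $s=0$.

Let $\phi=\varphi_0$. It defines a MOTS with $|\phi-\phi_*|\le\sigma(r_0)\ls\kappa(r_0)=2/\beta$. Strict stability is the positivity of the principal eigenvalue in Lemma \ref{invert}.

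The graphs of $\varphi_s$ for $0<s\le1$ and of $\phi_t^-$ for $t>0$, restricted to $r\le1$, form a continuous foliation of the exterior of $M_v$. All its leaves are smooth and have $Q>0$. If a weakly outer trapped section met the exterior, the outermost leaf meeting it would contradict \eqref{touch}. So every such section $\tilde\phi$ satisfies $\tilde\phi\ge\phi$.

Finally, let $\tilde\phi$ be a MOTS in $r\ge b_0v\at$. It lies in $\mathcal U$ by Corollary \ref{confine}, and $\tilde\phi\ge\phi$. By \eqref{dual},
\[
0=\int_{\Sp}\int_{\phi}^{\tilde\phi}\cL^*\xi\,ds\,d\theta .
\]
Since $\cL^*\xi<0$ on $\mathcal U$, we conclude that $\tilde\phi=\phi$.
\end{proof}

\begin{proof}[Proof of Parts 1 and 2 of Theorem \ref{main}]
If $\beta\ge2b_0$, then Proposition \ref{exist} gives \eqref{location}, and hence
\begin{equation}\label{minR}
\Big|\frac{\min R}{v\at}-\beta\Big|\ls1 .
\end{equation}
So $M_v\subset\cD$ if $\beta\ge b+C$.

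Next, \eqref{small} and Corollary \ref{confine} show that
\begin{equation}\label{three}
\begin{gathered}
\text{if some weakly outer trapped section lies in $r\ge3b_0v\at$,}\\
\text{then $\beta\ge3e^{-1/4}b_0>2b_0$.}
\end{gathered}
\end{equation}
This applies to any such section in $\cD$. In that case $M_v$ exists and encloses the section, so $M_v\subset\cD$. Part 2 now follows from Proposition \ref{exist}. By \eqref{minR} we also have $\beta>b-C$, which completes Part 1.
\end{proof}

\subsection{The Smoothness and Spacelikeness of the Horizon}
Let $M_v\subset\cD$, with graph $\phi$. The coefficients of $Q$ are smooth in $\ub$. By Lemma \ref{invert} and the implicit function theorem, $M_v$ belongs to a smooth family of MOTSs $\phi(\cdot,\ub)$ for $\ub$ near $v$. They lie in $r\ge3b_0\ub\at$. By \eqref{three}, they are the unique MOTSs of Proposition \ref{exist}. So the horizon is smooth.

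The next argument is that of \cite{AMS,AHe}.

\begin{lemma}\label{dichotomy}
If $\chih'\equiv0$ on $M_v$, then the horizon is null along $M_v$. Otherwise it is spacelike along $M_v$, and the area has positive derivative at $v$.
\end{lemma}

\begin{proof}
The outgoing null hypersurface through $M_v$ meets the nearby cones $\Hb_{\ub}$ in graphs $\tilde\phi(\cdot,\ub)$. Since $\tr\chi'=0$ on $M_v$, the Raychaudhuri equation gives
\[
\partial_{\ub}\big(Q[\tilde\phi]\big)=-\tfrac12\Omega^2\lambda|\chih'|_g^2\qquad\text{at }\ub=v .
\]
Also $\partial_{\ub}(Q[\phi])=0$. So $z=\partial_{\ub}(\phi-\tilde\phi)|_{\ub=v}$ solves $\cL z=\frac12\Omega^2\lambda|\chih'|_g^2$. By Lemma \ref{invert}, $z\equiv0$ if $\chih'\equiv0$, and $z<0$ otherwise.

The vector $N=\Omega e_4'+zR\Lb$ is tangent to the horizon and normal to $M_v$, and $N\ub=1$. We have
\[
\bg(N,N)=-4\Omega^2Rz,\qquad\frac{d}{d\ub}\mathrm{Area}(M_{\ub})\Big|_{\ub=v}=\int_{M_v}zR\,\Omega\tr\chib .
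\]
Since $\tr\chib<0$ by \eqref{g3}, the lemma follows.
\end{proof}

Part 3 of Theorem \ref{main} is now a consequence of the following estimate.

\begin{proposition}\label{shear}
We have $\Xi(v)\ls\ell^{-1}$. If $\chih'\equiv0$ on $M_v$, then
\[
\big|E'(v)^{1/2}-\Xi(v)\big|\ls(\beta\ell)^{-1}.
\]
\end{proposition}

\begin{proof}
Let $P[\phi]$ be the traceless part of $\nabla^2\phi+d\phi\otimes d\phi$, so that $\Xi=2\|P[\phi_*]\|_{L^2}$. From $\int V=4\pi$ and $V\ls\ell^{-2}$ we get $\|V\|_{L^2}\ls\ell^{-1}$ and $\|V\|_{L^{4/3}}\ls\ell^{-1/2}$. Elliptic estimates and the embedding $W^{2,4/3}\subset W^{1,4}$ give
\begin{equation}\label{L2star}
\|\nabla^2\phi_*\|_{L^2}+\|\nabla\phi_*\|_{L^4}^2\ls\ell^{-1}.
\end{equation}
This proves the first assertion.

Let $y=\phi-\phi_*$. On $M_v$ we have $|y|+\mu\ls1/\beta$. By \eqref{approx} and \eqref{starbounds},
\[
|\Delta y|\ls\beta^{-1}\big(1+V+|\nabla^2y|+|\nabla y|^2\big).
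\]
Integration by parts on $\Sp$ gives
\[
\|\nabla^2y\|_{L^2}\le\|\Delta y\|_{L^2},\qquad\|\nabla y\|_{L^4}^2\ls\|y\|_{L^\infty}\|\nabla^2y\|_{L^2}.
\]
Since $\beta\ge2b_0$ is large, we can absorb the last two terms and obtain
\[
\|\nabla^2y\|_{L^2}\ls(\beta\ell)^{-1},\qquad\|\nabla y\|^2_{L^4}\ls\beta^{-2}\ell^{-1}.
\]
So \eqref{L2star} also holds for $\phi$, and
\begin{equation}\label{Pdiff}
\|P[\phi]-P[\phi_*]\|_{L^2}\ls(\beta\ell)^{-1}.
\end{equation}

Now substitute $R=e^{-\phi}$ in \eqref{chi} and use \eqref{g1}--\eqref{g3}. We find
\[
\frac{\chi'}{\Omega R}=\frac{\chi}{\Omega R}+2\big(\nabla^2\phi+d\phi\otimes d\phi\big)-|d\phi|_\gamma^2\,\gamma+O\big(\mu(1+|\nabla\phi|^2)\big).
\]
Suppose that $\chih'\equiv0$, and take the traceless part with respect to $\gamma$. Since $|\chih/R|_\gamma=R|\chih|_g$, the estimates \eqref{g1} and \eqref{g4} give
\[
|\chih_0|=2|P[\phi]|+O\big(\beta^{-1}(|\chih_0|+1+V+|\nabla^2\phi|+|\nabla\phi|^2)\big).
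\]
We take $L^2$ norms and recall that $\|\chih_0(\cdot,v)\|_{L^2}^2=E'(v)$. Absorbing the first error term gives $E'(v)^{1/2}\ls\ell^{-1}$. The claim then follows from \eqref{Pdiff}.
\end{proof}

\subsection{The Exterior of the Horizon}

\begin{proof}[Proof of Part 4 of Theorem \ref{main}]
Suppose that a point of $\cT\cap\Hb_v$ lies in the exterior of $M_v$. Choose $v'<\delta$ slightly larger than $v$. Proposition \ref{exist} applies to $\Hb_{v'}$, and the integral curve of $L$ from this point reaches the exterior of $M_{v'}$.

The functions $u$ and $\ub$ are nondecreasing along future causal curves, and $u+\ub$ has timelike gradient. So the causal curves from $\cT$ to the closed exterior of $M_{v'}$ stay in a compact subset of the interior of the region $r\ge b_0\ub\at$. By the limit curve theorem, their endpoints form a compact set, which lies in $r<1$. Let $S$ be the outermost leaf from Proposition \ref{exist} that meets this set, and let $p$ be a point of contact.

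No timelike curve joins $\cT$ to $S$. Otherwise, since $I^+(\cT)$ is open, $J^+(\cT)$ would meet a leaf farther out. By \cite[Theorem 10.51]{ON}, a causal curve $c$ from $\cT$ to $p$ is then a null geodesic normal to both $\cT$ and $S$, with no focal point of $\cT$ before $p$. It is not a generator of $\Hb_{v'}$, because $\ub\le v$ on $\cT$. So it is tangent at $p$ to the outgoing normal of $S$.

Take a point $p'$ on $c$ slightly before $p$. Near $p'$, the null normal geodesics of $\cT$ close to $c$ form a smooth null hypersurface $\mathcal N_1\subset J^+(\cT)$. Its expansion is nonpositive by the Raychaudhuri equation. The outgoing normal geodesics of $S$, followed to the past, form a smooth null hypersurface $\mathcal N_2\subset J^-(S)$. Its expansion is positive near $p'$ by continuity.

Since no timelike curve joins $\cT$ to $S$, the hypersurface $\mathcal N_1$ lies to the future side of $\mathcal N_2$ near $p'$. Galloway's maximum principle \cite[Theorem 2.1]{Ga} states that two null hypersurfaces touching in this way, with these signs, coincide near $p'$ and have zero expansion. This is a contradiction.
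\end{proof}

\section{Anisotropic Apparent Horizons}\label{secAn}

In this section, $X\approx Y$ means that $X/Y$ is bounded above and below by positive constants depending only on $m$ and the points $p_i$.

\begin{lemma}\label{profile}
Let $F=\Lambda f$, where $f$ satisfies \eqref{bumps} and $\epsilon$ is small. Then
\[
R_*\approx\Lambda\epsilon^{2+2/n}\prod_{i=1}^n(\epsilon+d_i)^{-2/n}.
\]
\end{lemma}

\begin{proof}
Let $f_i$ be the part of $f$ supported in $B_{p_i}(\epsilon)$, and set
\[
\nu=\frac{4\pi}{n}\sum_{i=1}^n\frac{f_i}{\int f_i}\approx\epsilon^{-2}f .
\]
Each $f_i/\int f_i$ is a probability density supported in $B_{p_i}(\epsilon)$ and bounded by a multiple of $\epsilon^{-2}$. The mean of $\log|x-y|$ against it is therefore $\log(\epsilon+d_i(x))$, up to a bounded term. Hence
\[
e^{U_\nu}\approx\prod_i(\epsilon+d_i)^{2/n}.
\]
On the support of $f$, this is comparable to $\epsilon^{2/n}$.

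So $U=U_\nu-\log(\Lambda\epsilon^{2+2/n})$ satisfies $\Delta U+1=\nu\approx Fe^U$. For a large constant $c$ depending only on $m$ and the $p_i$, the functions $U-c$ and $U+c$ are a subsolution and a supersolution of \eqref{modelphi}. Lemma \ref{model} gives $|\phi_*-U|\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{valleys}]
If $C_0$ is large, Lemma \ref{profile} gives $\beta\ge2b$. We may assume that $b_1$ exceeds the constant $C$ of Theorem \ref{main}. So $M_{\ub}$ exists, and \eqref{location} transfers the estimate from $R_*$ to $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
Suppose that $E(v)\ge Cb^{7/8}va^{9/16}$. By \eqref{starbounds},
\[
\beta\gtrsim\at\ell^8=\Big(\frac{E}{va^{9/16}}\Big)^{8/7}\ge C^{8/7}b .
\]
So $M_v$ exists if $C$ is large. Moreover $\ell^{-2}\le a^{1/8}$. If $\chih'\equiv0$ on $M_v$, then Proposition \ref{shear} gives $E'(v)\ls a^{1/8}$. Hence, by Lemma \ref{dichotomy}, the horizon is spacelike when $E'(v)\ge Ca^{1/8}$. Finally, $R\ls\max F\ls va$, so $M_v$ shrinks to the center as $v\to0$. This proves Part 1.

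For Part 2, let $\epsilon^{16}=c_2ba^{-1/2}$, where $c_2$ is small and will be fixed below. Cutting off a constant matrix in a local orthonormal frame, we obtain a symmetric traceless endomorphism field $\Psi$ on the round sphere, supported in $B_p(\epsilon)$, such that
\[
|\Psi|\le c_1\at\epsilon^6\ \text{ with equality on }B_p(\epsilon/2),\qquad\|\Psi\|_{H^7}\ls c_1\at .
\]
On $H_0$ we prescribe
\[
g=\Phi^2\gamma_0(e^{\ub\Psi}\cdot,\cdot),\qquad\partial_{\ub}^2\Phi=-\tfrac18|\Psi|^2\Phi,\qquad\Phi=\partial_{\ub}\Phi=1\ \text{ at }\ub=0 .
\]
The equation for $\Phi$ is the Raychaudhuri constraint. As an endomorphism, the shear is $\frac12\Psi$, so $|\chih_0|^2=\frac14|\Psi|^2$.

We fix a small universal $c_1$. For $\delta$ small, $g$ is close to $\gamma_0$ in $C^8$, and both $(A_2)$ and $b\delta\at<1$ hold. The function $F=\frac14\ub|\Psi|^2$ is as in Lemma \ref{profile}, with $n=m=1$ and $\Lambda\approx\ub a\epsilon^{12}$. Therefore
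\[
\beta\approx\at\epsilon^{16}=c_2b,\qquad E'\approx a\epsilon^{14}=c_2^{7/8}b^{7/8}a^{9/16},
\]
with universal constants. Choose $c_2$ so that $\beta\le b/2$. We may assume that $b_1$ is at least twice the constant $C$ of Theorem \ref{main}. Part 1 of that theorem then excludes weakly outer trapped sections.
\end{proof}

\appendix

\section{Estimates of Geometric Quantities}\label{app}

We prove Proposition \ref{geo}. We work in the rectangle $0\le\ub\le v$, $b_0v\at\le r\le1$. In this appendix, pointwise norms of Ricci coefficients and of their derivatives are taken with $g$. Norms in $C^j$ and $H^j$ remain those of the round sphere.

We use the following null structure equations \cite[Section 2]{AL}, \cite[Chapter 1]{Chr}. The curvature components have been eliminated by the Gauss and Codazzi equations.
\begin{gather}
L(\Omega^{-1}\tr\chi)=-|\chih|^2-\tfrac12(\tr\chi)^2,\label{n1}\\
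\sn_3\chih+\tfrac12\tr\chib\,\chih=2\omb\chih-\tfrac12\tr\chi\,\chibh+\sn\hat\otimes\eta+\eta\hat\otimes\eta,\label{n2}\\
\begin{split}
&|\sn_4(\Omega\chibh)|+|\sn_4(\Omega\tr\chib)|+|\sn_4(\Omega\omb)|\\
&\qquad\ls|\chi||\chib|+|K|+|\sn\etab|+|\eta|^2+|\etab|^2,
\end{split}\label{n3}\\
|\sn_4\eta|\ls|\sn\chi|+|\chi|(|\eta|+|\etab|),\qquad|[\Lb,L]|=4\Omega^2|\zeta| .\label{n4}
\end{gather}
On $\Hb_0$ we have $\tr\chi=2/r$, and $\chibh$, $\Omega\tr\chib+2/r$, $\omb$ and $\eta$ all vanish. Steps 3 and 5 refine the transport argument of \cite{Chr,AL}.

\smallskip
\emph{Step 1. Rough bounds.}
From $L(\Omega^{-1})=2\omega$ and \eqref{AL} we get $\Omega=1+O(\kappa)$. Also $2\sn\log\Omega=\eta+\etab$. The metric obeys
\begin{equation}\label{gam}
\partial_{\ub}\gamma=2\chi\ \text{ on }H_0,\qquad\partial_r\gamma=-(\Omega\tr\chib+2/r)\gamma-2r^{-2}\Omega\chibh .
\end{equation}
As long as $\|\gamma-\gamma_0\|_{H^4}$ is small, the $H^4$ norms defined by $\gamma$ and $\gamma_0$ are equivalent. This is because the difference of the two connections lies in the algebra $H^3$. By \eqref{AL}, the right sides in \eqref{gam} are then $O(\at)$ and $O(\kappa/r)$ in $H^4$. Since $\int_r^1\kappa(r')\,dr'/r'\le\kappa(r)$, a continuity argument gives
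\begin{equation}\label{rough}
\|\gamma-\gamma_0\|_{H^4}+\|\log\Omega\|_{H^4}+\|\eta\|_{C^2}\ls\kappa .
\end{equation}
In particular $|K|\ls r^{-2}$.

\smallskip
\emph{Step 2. The data.}
By $(A_2)$, the function $k(\ub)=E'(\ub)/a$ is $O(1)$. So $\ell\ls1$. We combine Agmon's inequality $\|Y\|_{L^\infty}^2\ls\|Y\|_{L^2}\|Y\|_{H^2}$ with interpolation between $L^2$ and $H^7$. Written with $\sn$ on $S_{0,\ub}$, these inequalities have uniform constants, since the metrics are uniformly equivalent to $\gamma_0$. They give
\[
\max_\theta|\chih_0|^2\ls ak^{6/7},\qquad\max_\theta|\sn\chih_0|^2\ls ak^{5/7}.
\]
As $\int_0^vk\,d\ub\le v\ell^7$, H\"older's inequality yields
\begin{equation}\label{data}
\int_0^v\max_\theta|\chih_0|^2\,d\ub\ls va\ell^6,\qquad F\ls va\ell^6,\qquad|\nabla F|\ls va\ell^5 .
\end{equation}
Put $w(r,\theta)=1+F(\theta)/r$. Since $a^{-1/2}\le\ell^3$, we have
\begin{equation}\label{w}
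\frac{vw}{r}+\frac{\sqrt{vF}}{r}\ls\kappa\ell^3 .
\end{equation}

\smallskip
\emph{Step 3. A pointwise bound for $\tr\chi$.}
Write $L=\partial_{\ub}+d$, where $d$ is tangent to the spheres and vanishes on $H_0$. By \eqref{n4} and \eqref{AL}, $|\partial_rd|_{\gamma_0}\ls\kappa/r^2$, so $|d|_{\gamma_0}\ls\kappa/r$. Thus $\theta$ moves by $O(\kappa v/r)$ along an integral curve of $L$.

The functions $|\chih_0|(\cdot,\ub)$ and $\sqrt{F/v}$ have Lipschitz constants $O(\at)$ in $\theta$. Moving $\theta$ by that amount changes them by $O(\kappa^2)$. In particular, the values of $w$ along the curve are comparable.

Let $X=r|\chih|$ and $T=r|\tr\chi|$. Equation \eqref{n2} gives, almost everywhere,
\begin{equation}\label{X}
|\partial_rX|\ls\big(|\Omega\tr\chib+2/r|+|\omb|\big)X+|\chibh|\,T+r\big(|\sn\eta|+|\eta|^2\big).
\end{equation}
Equation \eqref{n1}, integrated along $L$ from $\Hb_0$, gives
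\begin{equation}\label{T}
r\Omega^{-1}\tr\chi=2-\frac1r\int_0^{\ub}\big(X^2+\tfrac12T^2\big)\,d\ub' .
\end{equation}

Suppose that $T\le\Theta w$ for $\ub\le v'$, where $\Theta\ge4$. This holds for small $v'$. By \eqref{AL}, the right side of \eqref{X} is $O((\kappa/r)(X+\Theta w))$. The function $w$ is nonincreasing in $r$, so Gr\"onwall's inequality from $r=1$ yields
\[
X\ls|\chih_0|+\kappa\Theta w .
\]
We insert this in \eqref{T} and use \eqref{w}. The result is $T\le C(1+\kappa\Theta^2)w$, with $C\ge1$ universal. Choose $\Theta=4C$ and $b_0\ge\Theta^2$. This improves the assumption to $T\le\frac12\Theta w$. Hence, on the whole rectangle,
\[
T\ls w,\qquad X\ls|\chih_0|+w .
\]
With \eqref{data} and \eqref{w} we conclude that
\begin{equation}\label{L1}
\int_0^v\max_{S_{u,\ub}}|\chi|\,d\ub\ls\kappa\ell^3 .
\end{equation}

\smallskip
\emph{Step 4. The small quantities.}
The right side of \eqref{n3} is $O(|\chi|/r+1/r^2)$. Integrating along $L$ and using \eqref{L1} and \eqref{w}, we obtain
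\[
r\big(|\chibh|+|\Omega\tr\chib+2/r|+|\omb|\big)\ls\kappa\ell^3 .
\]
This implies \eqref{g3}. By \eqref{gam}, \eqref{dr} and \eqref{L1}, it also gives
\[
\|\gamma-\gamma_0\|_{C^0}+\|\log\Omega\|_{C^0}\ls\kappa\ell^3 .
\]
We interpolate with \eqref{rough}, using $H^4\subset C^{2,1/2}$. The $C^1$ norms are then $O(\kappa\ell^{3/2})$, and the $C^2$ norms are $O(\kappa\ell^{3/5})$. This proves \eqref{g1}.

Landau's inequality along geodesics gives $\max|\sn\chi|^2\ls\max|\chi|\cdot\max|\sn^2\chi|$ on each sphere. By \eqref{AL}, \eqref{L1} and the Cauchy--Schwarz inequality,
\[
\int_0^v\max|\sn\chi|\,d\ub\ls(\kappa\ell^3)^{1/2}\Big(\frac{v\at}{r^3}\Big)^{1/2}=\frac{\kappa\ell^{3/2}}r .
\]
So \eqref{n4} gives $\|\eta\|_{C^0}\ls\kappa\ell^{3/2}$. Interpolation with \eqref{rough} gives $\|\eta\|_{C^1}\ls\kappa\ell^{3/4}$. Since $\zeta=\eta-\sn\log\Omega$, this proves \eqref{g2}. All the bounds of this step hold on the whole rectangle.

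\smallskip
\emph{Step 5. The leading terms.}
With Step 4, inequality \eqref{X} becomes $|\partial_rX|\ls(\mu/r)(X+w)$. Integrating from $r=1$ gives
\[
X=|\chih_0|+O\big(\mu(|\chih_0|+w)\big),
\]
which is \eqref{g4}.

By \eqref{g2}, $\theta$ moves by only $O(\mu v/r)$ along an integral curve of $L$. This changes $|\chih_0|$ by $O(\kappa\mu)$. So, along the curve ending at the point $(r,v,\theta)$, the last formula holds with $|\chih_0|$ and $w$ evaluated at the fixed angle $\theta$. We square it, integrate, and use \eqref{w}:
\[
\frac1r\int_0^vX^2\,d\ub=\frac Fr+O\Big(\mu\frac Fr+\mu w\frac{\sqrt{vF}}r+\mu^2w^2\frac vr\Big)=\frac Fr+O(\mu w).
\]
Similarly, $r^{-1}\int_0^vT^2\,d\ub\ls w^2v/r\ls\mu w$. Inserting both estimates in \eqref{T} and using $\Omega=1+O(\mu)$, we obtain \eqref{g5}. This completes the proof of Proposition \ref{geo}. \qed

\end{document}
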